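# Perpetual vortex reconnections in anisotropic trapped three-dimensional Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two perpendicular vortices in a trapped Bose gas suggest that the vortices reconnect indefinitely, that the reconnection times are insensitive to the interaction strength, and that the gas stays condensed. This paper proves that such motions exist, also at arbitrarily strong repulsion. For a dense set of anisotropic harmonic traps, exact time-periodic solutions of the Gross–Pitaevskii equation are constructed in which two vortex lines exchange tails twice per period, forever. The reconnection times are exactly the same over an interval of interaction strengths. In the full $N$-boson dynamics with a short-range interaction, the vortices of the leading natural orbital reconnect infinitely often, with a depletion of order $1/N$ during these events.

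**Keywords:** ultracold bosons, vortex reconnection, periodic solutions, many-body dynamics.

## 1 Introduction

The vorticity of a Bose–Einstein condensate is carried by the nodal lines of its wavefunction. Two such lines can meet and exchange tails, and these reconnections are the elementary events of quantum turbulence. Koplik and Levine found them in simulations of the Gross–Pitaevskii equation (GPE) in 1993 [1]. Exact examples for the linear Schrödinger equation followed in 2000 [2], and a local description with the separation law $|t|^{1/2}$ in 2003 [3]. Reconnections in trapped gases have since been observed [4] and simulated in detail [5].

Wells, Lode, Bagnato and Tsatsos [6] followed two perpendicular vortices in an anisotropic trap with a two-orbital many-body method. For interaction strengths $g\le100$ they found almost constant reconnection times and little fragmentation. Runs up to $t=140$ led them to suggest that the reconnections never stop. They asked whether the insensitivity to $g$ persists at much stronger repulsion.

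The closest rigorous result is due to Enciso and Peralta-Salas [7]. They realize any prescribed finite sequence of reconnections in the untrapped GPE. Their solutions are controlled for a bounded time, in a rescaled regime where the equation is effectively linear. Recurrent solutions of trapped nonlinear Schrödinger equations are known from KAM theory [8, 9]. These require a weak nonlinearity and an adjustable linear term, and their vortices were not studied.

The present work controls infinitely many reconnections, in a purely harmonic trap and with no smallness assumption on $g$. The mechanism can be seen in the function
$$xy+iz+\delta e^{-i\Omega t}.$$
Its zeros project onto the hyperbola $xy=-\delta\cos\Omega t$, whose branches reconnect whenever the cosine changes sign. We replace $xy+iz$ by a stationary state with two crossing vortices, and the last term by a highly excited trap mode. We then correct the sum to an exact solution.

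Several ingredients come from earlier work. Stationary crossing vortices were found numerically as Chladni solitons [10]. They were constructed for the untrapped equation in [11, 12], and Proposition 1 adapts minimization in a symmetry class to the trap. Rational periods were used to avoid small divisors by Rabinowitz [13]. Commutator bounds on Hermite matrix elements are standard in normal form theory [14]. The many-body step uses the mean-field estimate of Knowles and Pickl [15] and quantum recurrence [16].

Section 2 defines the system and constructs the crossed state. Section 3 states and proves the two theorems. Section 4 discusses their scope.

## 2 System Hamiltonian and initial state

In dimensionless units the $N$ bosons obey $i\partial_t\Psi=\hat H\Psi$, with
$$\hat H=\sum_{i=1}^N\hat h_i+\frac gN\sum_{i<j}W_{r_0}(\mathbf r_i-\mathbf r_j),\qquad \hat h=-\tfrac12\nabla^2+V,\tag{1}$$
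$$V=\tfrac12(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2).$$
Here $g>0$ and $W_{r_0}=r_0^{-3}W(\cdot/r_0)$, where $W$ is a real, even Schwartz function of integral one. The anisotropy is $\epsilon=\omega_y/\omega_x$. The corresponding GPE is
$$i\partial_t\psi=\hat h\psi+g|\psi|^2\psi,\qquad\|\psi\|_2=1.\tag{2}$$

We normalize the one-body density matrix $\rho^{(1)}$ to trace one. Its largest eigenvalue is $\rho_1$, and the corresponding eigenfunction $\phi_1$ is the leading natural orbital.

Vortices are observed in a cube $\mathcal C=[-b,b]^3$, where $b\ge1$ may be as large as desired. The *vortex set* of a function is its zero set in $\mathcal C$. It has *pairing* $P_\pm$ if it consists of exactly two disjoint, singly quantized lines, one joining the faces $x=b$ and $y=\pm b$, the other joining $x=-b$ and $y=\mp b$. A passage between the two pairings through a crossing is the X-reconnection of [6].

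Our initial states are perturbations of the following stationary state. Let $\mathcal A$ be the real functions that are odd in $x$ and in $y$ and even in $z$. Let $\mathcal B$ be the real functions that are even in $x$ and in $y$ and odd in $z$. Minimize
$$\mathcal E(\varphi)=\langle\varphi,\hat h\varphi\rangle+\tfrac12\int|\varphi|^4$$
over $\varphi=A+iB\in\mathcal A+i\mathcal B$ with $\|\varphi\|_2^2=g$. Write $\mu$ for the Lagrange multiplier and $\rho=|\varphi|^2$.

**Proposition 1.** *There is a unique minimizer with $xyA\ge0$ and $zB\ge0$. The set $\mathcal U$ of parameters $(\omega,g)$ for which both $A\neq0$ and $B\neq0$ is open, and the following hold.*

*(a) $\mathcal U$ contains all points with $\mu\ge\max\{5(\omega_x+\omega_y),9\omega_z\}$. In every trap this includes all sufficiently large $g$. Also, for every $\omega_x,\omega_y,g>0$ there is an interval of $\omega_z$ with $(\omega,g)\in\mathcal U$.*

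*(b) On $\mathcal U$ one has $\varphi=xy\,\alpha+iz\,\beta$ with smooth, strictly positive $\alpha,\beta$. Thus $\varphi$ vanishes exactly on the $x$- and $y$-axes.*

*(c) On $\mathcal U$ the operator $Lw=(\hat h-\mu+2\rho)w+\varphi^2\bar w$ satisfies $L\ge c\hat h$ on $\mathcal A+i\mathcal B$ for some $c>0$. Locally the minimizers form a smooth family $\varphi_\mu$ with $g'=dg/d\mu>0$.*

*Proof.* The form domain of $\hat h$ embeds compactly in $L^2\cap L^4$, so a minimizer exists. Replacing $A,B$ by $\operatorname{sgn}(xy)|A|$ and $\operatorname{sgn}(z)|B|$ fixes the signs. Put $\hat h_\rho=\hat h+\rho-\mu$. Then $\hat h_\rho A=\hat h_\rho B=0$, and $\varphi$ is a Schwartz function by elliptic regularity. Any competitor $\tilde\varphi$ of the same mass satisfies
$$\mathcal E(\tilde\varphi)-\mathcal E(\varphi)=\langle\tilde\varphi,\hat h_\rho\tilde\varphi\rangle+\tfrac12\int(|\tilde\varphi|^2-\rho)^2.\tag{3}$$

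We claim that $\hat h_\rho\ge0$ on $\mathcal A$. If $A\ne0$, it has one sign in the quadrant $x,y>0$, so it is the simple Dirichlet ground state there. If $A=0$, insert $\tilde\varphi=a\tilde A+i\sqrt{1-a^2}B$ with $\|\tilde A\|_2^2=g$ into (3) and let $a\to0$. The same argument applies to $\mathcal B$.

By (3), any other minimizer has density $\rho$, and its two components are multiples of the two ground states. The values of $\rho$ on $z=0$ and on $x=0$ determine these multiples. This proves uniqueness. Compactness then gives continuity in $(\omega,g)$, and the equation upgrades it to every Schwartz seminorm. In particular $\mathcal U$ is open.

(a) Suppose that one component vanishes. The other is then a real solution that is odd in a coordinate $x_i$. Write it as $Sf$, where $S=\sqrt\mu\tanh(\sqrt\mu\,x_i)$. The function $f$ is smooth, decays at infinity, and solves
$$-\tfrac12\nabla\cdot(S^2\nabla f)+S^2Vf+S^4(f^2-1)f=0.$$
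Testing with $(\pm f-1)_+$ gives $|f|\le1$. Hence
$$\hat h_\rho\le\hat h-\mu\operatorname{sech}^2(\sqrt\mu\,x_i).$$
In this one-dimensional well, $\operatorname{sech}(\sqrt\mu\,x_i)$ has energy $-\mu/2$ and $\langle x_i^2\rangle=\pi^2/(12\mu)$. Put $\sigma=\omega_x+\omega_y$.

If $A=0$, then $\mu>3\omega_z/2$. The trial function $xy\,e^{-(\omega_xx^2+\omega_yy^2)/2}\operatorname{sech}(\sqrt\mu z)$ gives
$$0\le\frac{3\sigma}2-\frac\mu2+\frac{\pi^2\omega_z^2}{24\mu}<\frac{3\sigma}2-\frac{3\mu}{10},$$
so $\mu<5\sigma$.

If $B=0$, then $\mu>3\sigma/2$. The trial function $z\,e^{-(\omega_yy^2+\omega_zz^2)/2}\operatorname{sech}(\sqrt\mu x)$ gives
$$0\le\frac{3\omega_z}2+\frac{\omega_y}2-\frac\mu2+\frac{\pi^2\omega_x^2}{24\mu}<\frac{3\omega_z}2-\frac\mu6,$$
so $\mu<9\omega_z$.

For every $\lambda>0$ we have $\mu g\ge\int(V\rho+\rho^2)\ge\lambda g-\frac14\int(\lambda-V)_+^2$. Therefore $\mu\to\infty$ as $g\to\infty$.

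Finally, $\mu>(\sigma+\omega_z)/2$. So at fixed $g$ we have $B\ne0$ for small $\omega_z$ and $A\ne0$ for large $\omega_z$. The open sets $\{A\ne0\}$ and $\{B\ne0\}$ cover the half-line $\omega_z>0$, and hence they intersect.

(b) The quotients $\alpha=A/(xy)$ and $\beta=B/z$ are smooth, even and nonnegative. Regard each coordinate that was divided out as a radius in $\mathbb R^3$. Then $\alpha$ and $\beta$ solve Schrödinger equations in $\mathbb R^7$ and $\mathbb R^5$. They are positive by the strong maximum principle.

(c) The quadratic form of $L$ is $\langle w,\hat h_\rho w\rangle+2\int(\operatorname{Re}\bar\varphi w)^2$. It vanishes only if $w=c_1A+ic_2B$ and $c_1A^2+c_2B^2=0$, which forces $w=0$. Since $L-\hat h$ is bounded and the resolvent is compact, $L\ge c\hat h$. The implicit function theorem gives $\varphi_\mu$ and $g'=2\langle\varphi,L^{-1}\varphi\rangle>0$. ∎

## 3 Results

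A trap is *commensurate* if $\omega\in\omega_0\mathbb Z^3$ for some $\omega_0>0$. We call it *$R$-nonresonant* if every integer relation $\mathbf u\cdot\omega=0$ with $u_y\ne0$ has $\max_i|u_i|>R$.

Traps with both properties are dense for every $R$. They include $\omega=(1,\epsilon,1)$ whenever $\epsilon$ is rational with reduced denominator above $R$. In a bounded range this excludes only finitely many rational anisotropies.

**Theorem 1.** *Let $\mathcal K\subset\mathcal U$ be compact and let $b\ge1$. There are $R$ and $\eta\in(0,1]$ with the following property. Let $(\omega,g_0)\in\mathcal K$, with $\omega$ commensurate and $R$-nonresonant. Then there are $\Omega>0$ and an open interval $I\ni g_0$ such that, for every $g\in I$, Eq. (2) has a solution*
$$\psi(t,\mathbf r)=g^{-1/2}e^{-i\mu t}v(\Omega t,\mathbf r),\qquad v(\tau+2\pi,\cdot)=v(\tau,\cdot).$$
*It reconnects at all the times $t_j=(j+\frac12)\pi/\Omega$, $j\in\mathbb Z$, which do not depend on $g\in I$. More precisely:*

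*(i) At $t=t_j$ the vortex set consists of two lines crossing at a right angle on the $z$-axis.*

*(ii) The pairing is $P_-$ for $0<\cos\Omega t\le\eta$ and $P_+$ for $-\eta\le\cos\Omega t<0$. As $t\to t_j$, the distance between the lines is asymptotic to a positive multiple of $|t-t_j|^{1/2}$.*

*(iii) For given $\omega$ and all but finitely many $g_0$, statement (ii) holds with $\eta=1$. The vortex set is then described at all times, and no other reconnections occur in $\mathcal C$.*

**Theorem 2.** *Let $\psi$ be such a solution. Fix $T>0$ and $0<t'<\pi/(2\Omega)$ with $\sin\Omega t'\le\eta$. For every sufficiently small $r_0$ there are $C$ and $N_0$ such that the following holds for $N\ge N_0$ and $\Psi(0)=\psi(0)^{\otimes N}$. There is an unbounded set of times $T_0\ge0$, containing $0$ and with bounded gaps, for which:*

*(i) $\rho_1\ge1-C/N$ throughout $[T_0,T_0+T]$.*

*(ii) Whenever $[t_j-t',t_j+t']\subset[0,T]$, the vortex set of $\phi_1$ at the times $T_0+t$ with $|t-t_j|\le t'$ consists of two lines, disjoint or crossing at one point. Its pairings at the two ends of this time interval are opposite.*

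In the proof of Theorem 1, the constants $c,C$ and those implied by $O(\cdot)$ depend only on $\mathcal K$ and $b$. We choose in turn a large constant $C_0$, a small constant $\theta$, and $R$. We then fix $(\omega,g_0)$ and let an integer $k$ tend to infinity. The symbol $o(1)$ refers to this last limit.

### Matrix elements

Let $e_n$, $n\in\mathbb N_0^3$, be the real oscillator eigenfunctions, with energies $E_n=E_0+\omega\cdot n$. We use the following classical facts about the normalized Hermite functions $\chi_l$ [17]:
$$|\chi_l(x)|\le C(1+l)^{-1/12},\qquad|\chi_l(x)|\le C(1+l)^{-1/4}(1+|x|)^{1/2},\tag{4}$$
$$\chi_{2k}(x)=(-1)^k\pi^{-1/2}k^{-1/4}\big[\cos(\sqrt{4k+1}\,x)+o(1)\big].\tag{5}$$
The last formula holds locally uniformly in $x$.

Divide $\mathbb N_0^3$ into *boxes*, on each of which the three numbers $\lfloor\sqrt{n_i}\rfloor$ are constant. The sides of a box are $L_i=2\lfloor\sqrt{n_i}\rfloor+1$, and $n_i\le L_i^2$ in it. For a function $p(n)\ge0$, let $[p]$ be the supremum of its averages over boxes. For $\ell\in\mathbb Z$ define the weight
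$$m(\ell,n)=1+|\ell|+\sqrt{n_x}+\sqrt{n_z}+\sqrt{n_y/k}.$$
Functions of $n$ act as diagonal operators in the basis $e_n$.

**Lemma 1.** *For a Schwartz function $f$, uniformly in $k$ and $\ell$,*
$$\|p^{1/2}m^8\,f\,m^{-8}\tilde p^{1/2}\|_{L^2\to L^2}\le C_f\sqrt{[p][\tilde p]}.$$
*The constant $C_f$ is controlled by finitely many Schwartz seminorms of $f$.*

*Proof.* Put $\xi_n=\prod_i(1+n_i)^{-1/4}$ and $J_{nn'}=1+\max_i|\sqrt{n_i}-\sqrt{n_i'}|$. By (4), $|\langle e_n,fe_{n'}\rangle|\le C_f\xi_n\xi_{n'}$.

Commute $f$ twelve times with the $i$-th number operator. The result is a differential operator in $x_i$ of order at most twelve, with Schwartz coefficients. The ladder relations therefore give
$$|n_i-n_i'|^{12}|\langle e_n,fe_{n'}\rangle|\le C_f(1+n_i')^6\xi_n\xi_{n'}.$$
Hence $|\langle e_n,fe_{n'}\rangle|\le C_f\xi_n\xi_{n'}J_{nn'}^{-12}$.

Since $m(\ell,n)\le CJ_{nn'}m(\ell,n')$, the operator in question has entries bounded by $C_f\sqrt{p(n)\tilde p(n')}\,\xi_n\xi_{n'}J_{nn'}^{-4}$. Now $\xi_n^2$ is at most $C$ divided by the cardinality of the box of $n$. Summing over boxes gives $\sum_np(n)\xi_n^2J_{nn'}^{-4}\le C[p]$, and likewise for $\tilde p$. The Cauchy–Schwarz inequality completes the proof. ∎

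### Variation of anisotropy

We shall excite the mode $n_*=(0,2k,0)$. Its energy is $E_*$ and its eigenfunction is $e_*$, with the sign chosen so that $e_*(0)>0$. We restrict $k$ to the infinite sequence for which
$$(2k+2)\omega_y\in\omega_x\mathbb Z\cap\omega_z\mathbb Z.\tag{6}$$
The level $E_*$ is highly degenerate. The role of the anisotropy is to make the other states of this level sparse in every box.

**Lemma 2.** *(a) Let $\lambda$ be large and $d>0$. Let $p(n)=|E_n-\lambda|^{-1}$ where $|E_n-\lambda|\ge d$, and $p(n)=0$ elsewhere. Then $[p]\le C\lambda^{-1/2}(d^{-1}+\log\lambda)$.*

*(b) Let $\Lambda=\{n\ne n_*:E_n=E_*\}$. For each $P\ge1$ there is $R$ such that $[1_\Lambda]\le CP^{-1}k^{-1/2}$ in $R$-nonresonant traps.*

*Proof.* (a) Let $L_i$ be the longest side of a box. If $L_i\le c\sqrt\lambda$, then $E_n\le\lambda/2$ in the box, so $p\le2/\lambda$. Otherwise, sum along that side. The energies form an arithmetic progression, so the average is at most $(2/d+C\log(1+L_i))/L_i$.

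(b) Take $R$ to be a large multiple of $P^3$. Consider a box that meets $\Lambda$. Its longest side is at least $c\sqrt k$. By the symmetry between $x$ and $z$, assume $L_x\ge L_z$.

If $L_x<P$, then for $n\in\Lambda$ in the box, $n-n_*$ is a relation of size $O(P^2)$ with nonzero $y$-component. This is excluded, so $L_x\ge P$.

Suppose next that $L_y\ge P$. Two points of $\Lambda$ with the same $n_z$ differ by a relation $(u_x,u_y,0)$, so $|u_x|,|u_y|\ge cR\ge P$. The box thus contains at most $2L_z\min(L_x,L_y)/P$ points of $\Lambda$. The average is at most $2/(P\max(L_x,L_y))$, as required.

Finally suppose that $L_y<P$, so that $L_x$ is the longest side. By (6), points of $\Lambda$ satisfy
$$(n_y+2)\omega_y+n_z\omega_z\in\omega_x\mathbb Z.\tag{7}$$
If $L_z<P$, this is an excluded relation. Hence $L_z\ge P$. Let $l$ be the reduced denominator of $\omega_z/\omega_x$. Multiplying (7) by $l$ gives $l(n_y+2)\omega_y\in\omega_x\mathbb Z$, a relation of size $O(lP^2)$. Hence $l\ge P$. At fixed $n_y$, the values of $n_z$ in (7) are congruent modulo $l$. The box contains at most $2L_yL_z/P$ points of $\Lambda$, and the average is at most $2/(PL_x)$. ∎

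### Choice of the period

Let $\mu_0$ be the chemical potential of the crossed state at $g_0$. Suppose $\mu=\mu_0+O(k^{-1/2})$. By (4), (5), dominated convergence and the Riemann–Lebesgue lemma,
$$2\langle e_*,|\varphi_\mu|^2e_*\rangle=\frac{\kappa+o(1)}{\sqrt k},\qquad\kappa=\frac{\sqrt{\omega_x\omega_y\omega_z}}{\pi^2}\int|\varphi_{\mu_0}|^2e^{-\omega_xx^2-\omega_zz^2}.\tag{8}$$
On $\mathcal K$ we have $c\le\kappa\le C$ and $c\le g'\le C$. We require $\theta\le\kappa/2$ and $C_0\ge4\kappa$.

Put $Q=\lfloor\omega_0\sqrt k/C_0\rfloor$. We choose a reduced fraction $q'/q$ such that
$$C_0^2\le q\le Q,\qquad\bar\mu:=E_0+\omega_0\frac{q'}q=\mu_0-\frac{\kappa+\Delta}{\sqrt k},\qquad3\theta\le\Delta\le C.\tag{9}$$
This is possible for all large $k$. Take a prime $q\in[Q/2,Q]$. Consecutive values of $q'$ change $\Delta$ by at most $3C_0$, and one of any two is prime to $q$.

For all but finitely many $g_0$ we can also arrange
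$$\Delta\le4\theta.\tag{10}$$
Let $K=\max(C_0^2,3C_0/\theta)$. Suppose that $\nu=(\mu_0-E_0)/\omega_0$ is not a fraction with denominator at most $K$. By Proposition 1(c) and compactness, this excludes finitely many $g_0$. All fractions close enough to $\nu$ then have denominators above $K$. Neighbouring Farey fractions of order $Q$, with denominators $q_1,q_2$, satisfy $q_1+q_2>Q$ and differ by $1/(q_1q_2)$ [18]. Near $\nu$ they therefore differ by at most $2/(QK)$. The corresponding values of $\Delta$ are at most $\theta$ apart, which gives (10).

With a parameter $\zeta\in[-\theta,\theta]$, define
$$\Omega=E_*-\bar\mu,\qquad s=\frac{\kappa+\zeta}{\sqrt k},\qquad\mu=\bar\mu+s.$$
The frequency $\Omega$ does not depend on $\zeta$. From now on $\varphi=\varphi_\mu$. Setting $v=\varphi+w$ turns the differential equation in (2) into
$$Dw+Mw+\mathcal N(w)=0,\tag{11}$$
where
$$D=\hat h-\mu-i\Omega\partial_\tau,\quad Mw=2\rho w+\varphi^2\bar w,\quad\mathcal N(w)=\bar\varphi w^2+2\varphi|w|^2+|w|^2w.$$

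We work in the class of functions with the symmetries
$$v(\tau,-x,-y,z)=v,\qquad v(-\tau,x,y,-z)=\bar v,\qquad v(\tau+\pi,x,-y,-z)=-v.\tag{12}$$
Here the right-hand sides are evaluated at $(\tau,x,y,z)$. The class contains $\varphi$ and $e:=e_*e^{-i\tau}$, and it is preserved by $D$, $M$ and $\mathcal N$.

Expand $w=\sum w_{\ell n}e_ne^{-i\ell\tau}$. In this class the harmonic $\ell=0$ lies in $\mathcal A+i\mathcal B$, and the coefficient of $e$ is real. Let $\Pi$ be the projection that removes this coefficient.

### Linear and nonlinear estimates

Define the divisors $d_\ell(n)=|E_n-\mu-\ell\Omega|$ for $\ell\ne0$, and put $d_0(n)=E_n$. We claim that, for large $k$,
$$d_\ell\ge s,\qquad[1/d_\ell]\le C\qquad\text{for all }\ell,\tag{13}$$
$$[1_{n\ne n_*}/d_1]\le\theta^2,\qquad[1/d_\ell]=o(1)\ \ (\ell<0),\qquad[1/d_\ell]\le C_1/C_0\ \ (\ell\ge2),\tag{14}$$
with $C_1$ independent of $C_0$.

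For $\ell=0$ we have $d_0\ge c$, and for $\ell<0$ we have $d_\ell\ge ck$. For $\ell\ge1$, the number $\lambda=\mu+\ell\Omega$ is comparable to $\ell k$, and
$$\lambda-E_0\equiv s-(\ell-1)\omega_0q'/q\pmod{\omega_0}.$$
There are three cases.

- If $q\nmid\ell-1$, then $d_\ell\ge\omega_0/q-s\ge C_0/(2\sqrt k)\ge s$. Lemma 2(a) gives the bound $C_1/C_0$.
- If $q\mid\ell-1$ and $\ell\ge2$, then $d_\ell\ge s$ and $\ell>C_0^2$. Lemma 2(a) gives the same bound.
- If $\ell=1$, then $d_1=s$ on the level $E_*$ and $d_1\ge\omega_0/2$ elsewhere. The other levels contribute $o(1)$ by Lemma 2(a). The set $\Lambda$ contributes at most $C/P$ by Lemma 2(b). We fix $P$, and hence $R$, so that this is below $\theta^2/2$. The point $n_*$ contributes at most $C/(s\sqrt k)\le C$.

This proves the claim. Let $\|\cdot\|_2$ now include the mean over $\tau$, and introduce the norms
$$\|w\|=\|d^{1/2}m^8w\|_2,\qquad\|f\|_*=\|d^{-1/2}m^8f\|_2.$$
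Then $\|e\|\le Ck^{-1/4}$. Write $Y=\sqrt k\,y$.

**Lemma 3.** *In the class (12), for large $k$:*

*(a) $\Pi(D+M)\Pi$ is invertible on the range of $\Pi$. Its inverse is bounded by $C$ from $\|\cdot\|_*$ to $\|\cdot\|$.*

*(b) $\Pi M(1-\Pi)$ and $(1-\Pi)M\Pi$ are bounded by $C\theta$ from $\|\cdot\|$ to $\|\cdot\|_*$.*

*(c) On $\mathcal C$, the $C^4$ norm of $w$ in the variables $(\tau,x,Y,z)$ is at most $C\|w\|$.*

*(d) If $\|w\|,\|\tilde w\|=O(k^{-1/2})$, then $\|\mathcal N(w)-\mathcal N(\tilde w)\|_*\le Ck^{-1/12}\|w-\tilde w\|$.*

*Proof.* The operator $M$ couples a harmonic $\ell$ only to $\pm\ell$. On the harmonics $\ell\neq0$, $D$ is an isometry between the two norms. By Lemma 1 and (14), $\Pi M\Pi$ has norm at most $1/2$ there, once $C_0$ is large and $\theta$ is small. A Neumann series gives the inverse.

On $\ell=0$ the operator is $L$. If $Lw=f$, then $\hat hw=f+(\mu-M)w$. Lemma 1 with $p=\tilde p=1$ gives
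$$\|w\|\le\|f\|_*+C\|m^8w\|_2.$$
Splitting the last norm at a fixed energy $E$ gives $\|m^8w\|_2\le E^{-1/2}\|w\|+C_E\|w\|_2$. Proposition 1(c) gives $\|w\|_2\le C\|f\|_*$. Taking $E$ large proves (a).

Statement (b) involves only $\ell=\pm1$. It follows from Lemma 1, (13) and (14).

For (c) and (d) we first show that
$$\sum_{\ell,n}\frac{(1+n_y)^{-a}}{m^8d_\ell(n)}\le Ck^{1/2-a},\qquad a=\tfrac16,\tfrac12.\tag{15}$$
Fix $\ell,n_x,n_z$. By Hölder's inequality, the sum of $(1+n_y)^{-a}/d_\ell$ over those $n_y$ with $d_\ell\ge\omega_y$ is at most $C$. At most two values of $n_y$ remain. For $\ell\le0$ they contribute at most $C$. For $\ell\ge1$ they have $E_n\ge ck$, so either $n_y\ge ck$ or $m\ge c\sqrt k$. In both cases $m^{-1}(1+n_y)^{-a}/d_\ell\le Ck^{1/2-a}$. Finally, $(1+|\ell|+\sqrt{n_x}+\sqrt{n_z})^{-7}$ is summable. This proves (15).

Let $\Gamma$ denote a product of $|\Gamma|$ operators chosen from
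$$\partial_\tau,\quad x,\quad\partial_x,\quad z,\quad\partial_z,\quad k^{-1/2}y,\quad k^{-1/2}\partial_y.$$
By the ladder relations, $\|m^8w\|_2$ is equivalent to $\sum_{|\Gamma|\le8}\|\Gamma w\|_2$, uniformly in $k$. For $|\Gamma|\le4$, the bounds (4), (15) and the Cauchy–Schwarz inequality give
$$\sup|\Gamma w|\le Ck^{1/6}\|w\|,\qquad\sup_{\mathcal C}|\Gamma w|\le C\|w\|.$$
The second bound is (c). By (13) we also have $\|m^8w\|_2\le Ck^{1/4}\|w\|$.

When $\Gamma$ with $|\Gamma|\le8$ is distributed over a product, at most one factor receives more than four operators. Therefore
$$\|m^8(w_1w_2)\|_2\le Ck^{5/12}\|w_1\|\|w_2\|,\qquad\|m^8(w_1w_2w_3)\|_2\le Ck^{7/12}\prod_i\|w_i\|,$$
also when some factors in the products are conjugated.

For the quadratic terms, Lemma 1 with $p=1/d_\ell$ and $\tilde p=1$ gives $\|\varphi f\|_*\le C\|m^8f\|_2$, and likewise for $\bar\varphi$. For the cubic term, use $\|f\|_*\le Ck^{1/4}\|m^8f\|_2$. The Lipschitz constant in (d) is thus $O(k^{5/12-1/2}+k^{5/6-1})$. ∎

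### Variation of the interaction strength

We seek a solution of the form
$$w=\gamma k^{-1/4}e+w',\qquad w'=\Pi w',\qquad\theta\le\gamma\le\gamma_1:=2\sqrt{g'\Delta},$$
where $g'=g'(\mu_0)$. Note that $c\sqrt\theta\le\gamma_1\le C$. The projection of (11) by $\Pi$ reads
$$w'=-[\Pi(D+M)\Pi]^{-1}\Pi\big(\gamma k^{-1/4}Me+\mathcal N(w)\big).$$
By Lemma 3, the right-hand side is a contraction on a ball
$$\|w'\|\le C\theta\gamma k^{-1/2}.\tag{16}$$
The norms for different $\zeta$ are uniformly equivalent. The fixed point therefore depends continuously on $(\zeta,\gamma)$.

Two real conditions remain. The first is the component of (11) along $e$. We have $De=-se$, and $\langle e,Me\rangle$ is given by (8). Also $|\langle e,f\rangle|\le s^{1/2}\|(1-\Pi)f\|_*$. By Lemma 3 and (16),
$$|\langle e,Mw'\rangle|\le C\theta^2\gamma k^{-3/4},\qquad\langle e,\mathcal N(w)\rangle=o(1)\,\gamma k^{-3/4}.$$
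After division by $\gamma k^{-3/4}$, the first condition becomes
$$-\zeta+O(\theta^2)+o(1)=0.\tag{17}$$
Its left-hand side has opposite signs on the edges $\zeta=\pm\theta$.

The second condition is $\|v\|_2^2=g$. By (16), $\|w'\|_2^2\le C\theta^2\gamma^2k^{-1/2}$. The harmonic $\ell=0$ of $w'$ has $L^2$ norm at most $C\theta\gamma k^{-1/2}$. Since $\mu_0-\mu=(\Delta-\zeta)/\sqrt k$, we obtain
$$\sqrt k\,(\|v\|_2^2-g_0)=-g'(\Delta-\zeta)+\gamma^2\big(1+O(\theta^2)\big)+O(\theta\gamma)+o(1).\tag{18}$$
Here $2\theta\le\Delta-\zeta\le4\Delta/3$. For small $\theta$, the right-hand side is below $-g'\theta$ on the edge $\gamma=\theta$ and above $g'\theta$ on the edge $\gamma=\gamma_1$.

The Poincaré–Miranda theorem states that two continuous functions on a rectangle have a common zero if each takes opposite signs on its own pair of opposite edges. Hence both conditions can be met whenever
$$|g-g_0|<g'\theta k^{-1/2}.$$
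This defines the interval $I$, and $\Omega$ is the same throughout it. Conservation of mass converts the time-averaged normalization into $\|\psi(t)\|_2=1$. The solution is continuous in time with values in the domain of $\hat h^2$, because $\|m^8w\|_2<\infty$.

### The vortex lines

We work on $\mathcal C$ in the variables $(\tau,x,Y,z)$. By Lemma 3(c), $w$ is $O(k^{-1/2})$ in $C^4$. The equation $\operatorname{Im}v=0$ reads $z+\operatorname{Im}w/\beta=0$. It therefore defines a single graph $z=Z(\tau,x,Y)$, with $Z=O(k^{-1/2})$ in $C^4$.

On this graph the vortices are the zeros of
$$F:=\sqrt k\,\frac{\operatorname{Re}v}{\alpha}=xY+f(\tau,x,Y),\qquad|x|\le b,\quad|Y|\le b\sqrt k.$$
By (16) and Lemma 3(c),
$$f=\gamma\big(G\cos\tau+O(\theta)\big)\ \text{ in }C^2,\qquad G=k^{1/4}\,\frac{e_*}{\alpha}\Big|_{z=0}.\tag{19}$$
The function $G$ is bounded in $C^2$, and $G(0)\ge c$ by (5).

The symmetries (12) imply that $\operatorname{Re}v$ is odd in $x$ and in $y$ when $\cos\tau=0$. Thus $f(\tau,0,0)$ vanishes at these times. By (19) it has no other zeros, its zeros are simple, and it has the sign of $\cos\tau$.

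Choose $\eta$ and $\theta$ small enough that $f$ and its spatial derivatives up to second order are at most $1/10$ in modulus whenever $|\cos\tau|\le\eta$. Under (10) we have $\gamma\le C\sqrt\theta$, so $\eta=1$ is allowed. This will give (iii). Fix a time with $|\cos\tau|\le\eta$.

The gradient $\nabla F=(Y,x)+\nabla f$ is injective on the rectangle. By the first symmetry in (12), it vanishes at the origin. So the origin is the only critical point of $F$, and it is a nondegenerate saddle. On each side of the rectangle, $F$ has a nonvanishing tangential derivative and exactly one zero. On the sides $x=\pm b$ this zero has $|Y|<b$.

Suppose $\cos\tau\ne0$. Then zero is a regular value of $F$. The zero set has no closed component, since one would enclose a local extremum. It therefore consists of two disjoint arcs. The differential of $v$ has rank two on them, so they are singly quantized.

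If $\cos\tau>0$, Taylor's formula gives $F\ge f(\tau,0,0)>0$ on the segment $Y=x$. This segment separates the ends on $x=b$ and $y=-b$ from the other two ends. The pairing is $P_-$. If $\cos\tau<0$, then $F<0$ on $Y=-x$, and the pairing is $P_+$.

Suppose $\cos\tau=0$. Then $F$ vanishes on both axes and $\partial_x\partial_YF>0$, so it vanishes nowhere else. By symmetry $\nabla Z=0$ at the origin. The two vortex lines thus cross at a right angle.

Finally, the saddle is nondegenerate and its value has a simple zero at $t_j$. After rescaling lengths by $|t-t_j|^{-1/2}$, the two lines converge to the branches of a fixed hyperbola. This gives the separation law and completes the proof of Theorem 1. ∎

### Many-body dynamics

We now prove Theorem 2. Constants may depend on $\psi$, $T$ and $r_0$, but not on $N$.

The geometry just found is stable under small $C^2(\mathcal C)$ perturbations, uniformly for $|t-t_j|\le t'$. The graph persists, as do the unique nondegenerate saddle and the four transversal boundary zeros. At $t_j\pm t'$, so does the strict sign on the separating segment. For (ii) it therefore suffices to show that $\phi_1$ is $C^2$-close to $\psi$, up to a constant phase.

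Let $\tilde\psi$ solve the Hartree equation
$$i\partial_t\tilde\psi=\hat h\tilde\psi+g(W_{r_0}*|\tilde\psi|^2)\tilde\psi,\qquad\tilde\psi(0)=\psi(0).$$
On the domain of $\hat h^2$ its nonlinearity is locally Lipschitz, uniformly in $r_0$. Evaluated on $\psi$, this nonlinearity tends to $g|\psi|^2\psi$ as $r_0\to0$, uniformly on $[0,T]$. Gronwall's inequality gives $\tilde\psi\to\psi$ in this space, and hence in $C^2$. Fix $r_0$ small.

For a bounded interaction and a product initial state, Theorem 3.1 of [15] gives
$$1-\langle\tilde\psi,\rho^{(1)}\tilde\psi\rangle\le N^{-1}e^{64g\|W_{r_0}\|_\infty t}\le C/N.\tag{20}$$
It follows that $\rho_1\ge1-C/N$. Since $\langle\tilde\psi,\rho^{(1)}\tilde\psi\rangle\le|\langle\tilde\psi,\phi_1\rangle|^2+1-\rho_1$, we also get $\|\phi_1-\tilde\psi\|_2\le CN^{-1/2}$ for a suitable phase.

The potential acting on particle 1 is $(g/N)\sum_{j>1}W_{r_0}(\mathbf r_1-\mathbf r_j)$. Its derivatives in $\mathbf r_1$ are bounded uniformly in $N$. Hence $\|[\hat H,\hat h_1^2]\Psi\|_2\le C\|\hat h_1^2\Psi\|_2$, and Gronwall's inequality yields
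$$\rho_1\|\hat h^2\phi_1\|_2^2\le\|\hat h_1^2\Psi\|_2^2\le C\qquad\text{on }[0,T].\tag{21}$$
The interpolation inequality $\|f\|_{C^2}\le C\|f\|_2^{1/16}\|f\|_{H^4}^{15/16}$ now gives $\phi_1\to\tilde\psi$ in $C^2$ as $N\to\infty$. This settles the case $T_0=0$.

Now fix $N$. The operator $\hat H$ has compact resolvent. Since $W_{r_0}$ and its derivatives are bounded, $\Psi(0)$ lies in the domain of $\hat H^2$, and the graph norm of $\hat H^2$ controls $\|\hat h_1^2\Psi\|_2$.

The eigenfunction expansion of $\Psi(t)$ converges in this graph norm uniformly in $t$. So $\Psi$ is almost periodic. For any tolerance, there is an unbounded set of times $T_0$ with bounded gaps such that $\Psi(T_0+t)$ stays within that tolerance of $\Psi(t)$ for all $t$.

Choose the tolerance so that (20) and (21) hold for $\Psi(T_0+t)$ and $\tilde\psi(t)$, $t\in[0,T]$, with $C$ replaced by $2C$. The preceding argument then applies on every interval $[T_0,T_0+T]$. ∎

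## 4 Conclusions

Three conclusions follow. First, two perpendicular vortices in an anisotropic harmonic trap can reconnect forever under the GPE, as the simulations of [6] suggested. By Proposition 1(a), this includes arbitrarily strong repulsion.

Second, the reconnection times can be exactly constant over an interval of interaction strengths, with the initial state adjusted to $g$. The period is locked to a rational multiple of the trap periods, and symmetry fixes the instants of crossing.

Third, infinitely many reconnections also occur in the $N$-boson Schrödinger dynamics, with no truncation in the number of orbitals and with a depletion of order $1/N$ during these events.

To our knowledge this is the first proof of infinitely many vortex reconnections for the nonlinear single-component GPE. Its scope is limited in several ways:

- The solutions are small, fast oscillations about a fully nonlinear crossed state. They are not the imprinted state of [6], and their stability is not established.
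- The isotropic trap and low-order rational anisotropies are excluded, and $R$ depends on the range of $g$.
- Events outside the observation cube, such as the Z-reconnections of [6], are not described.
- Theorem 2 takes $N$ large at a fixed interaction range, and it does not control the depletion between the recurrence windows.

A natural next step is to continue these periodic solutions to large vortex separations.

## References

1. J. Koplik and H. Levine, Phys. Rev. Lett. **71**, 1375 (1993).
2. I. Bialynicki-Birula, Z. Bialynicka-Birula and C. Śliwa, Phys. Rev. A **61**, 032110 (2000).
3. S. Nazarenko and R. West, J. Low Temp. Phys. **132**, 1 (2003).
4. S. Serafini et al., Phys. Rev. X **7**, 021031 (2017).
5. L. Galantucci, A. W. Baggaley, N. G. Parker and C. F. Barenghi, *Crossover from interaction to driven regimes in quantum vortex reconnections*, arXiv:1812.00473.
6. T. Wells, A. U. J. Lode, V. S. Bagnato and M. C. Tsatsos, *Vortex reconnections in anisotropic trapped three-dimensional Bose-Einstein condensates*, arXiv:1410.2859.
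7. A. Enciso and D. Peralta-Salas, *Approximation theorems for the Schrödinger equation and quantum vortex reconnection*, arXiv:1905.02467.
8. B. Grébert and L. Thomann, *KAM for the quantum harmonic oscillator*, arXiv:1003.2793.
9. J. Liu, C. Qi and G. Shi, *KAM for high-dimensional nonlinear quantum harmonic oscillator*, arXiv:2407.19312.
10. A. Muñoz Mateo and J. Brand, Phys. Rev. Lett. **113**, 255302 (2014).
11. M. Caselli and N. Picenni, *Saddle solution to the complex Ginzburg-Landau system in three dimensions*, arXiv:2509.13935.
12. A. Aftalion and L. Nguyen, *Mountain pass for the Ginzburg-Landau energy in a strip: solitons and solitonic vortices*, arXiv:2512.01506.
13. P. H. Rabinowitz, Comm. Pure Appl. Math. **31**, 31 (1978).
14. B. Grébert, R. Imekraz and E. Paturel, *Normal forms for semilinear quantum harmonic oscillators*, arXiv:0808.0995.
15. A. Knowles and P. Pickl, *Mean-field dynamics: singular potentials and rate of convergence*, Commun. Math. Phys. **298**, 101 (2010); arXiv:0907.4313.
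16. P. Bocchieri and A. Loinger, Phys. Rev. **107**, 337 (1957).
17. G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975), Ch. VIII.
18. G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers* (Oxford University Press), Ch. III.
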